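\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\eps{\varepsilon}
\def\PP{\mathcal{P}}
\def\Pr{{\sf P}}
\def\E{{\sf E}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\tind{t^{\sf b}_{\rm ind}}

\title{The size of regularity partitions of thin graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A graphon with an excluded induced sub-bigraph lives on a finite
dimensional metric space, and so it has regularity partitions of
polynomial size. We study the degree of this polynomial. We prove that
graphs and graphons of VC-dimension $d\ge2$ have $\eps$-homogeneous
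partitions into $O(\eps^{-(2d-1/2)})$ equal classes. For every $d\ge3$
this is best possible up to a polylogarithmic factor, even if the
classes may have different sizes. The exponent was previously known to
lie between $d/4$ and $2d+1$.
\end{abstract}

\section{Introduction}

A graphon is called {\it thin} if some bigraph has induced density zero
in it. Lov\'asz and Szegedy \cite{LS} proved that a thin graphon is
$0$-$1$ valued, and that its underlying metric space is compact and of
finite packing dimension. They concluded that if the excluded bigraph has
$v$ nodes, then the graphon is within $L_1$-distance $\eps$ of a
stepfunction with $O(\eps^{-10v^2})$ steps. A polynomial regularity lemma
for bipartite graphs was found independently by Alon, Fischer and Newman
\cite{AFN}.

Today these results are usually stated in terms of the VC-dimension $d$
of the family of neighborhoods. One asks for an {\it $\eps$-homogeneous}
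partition, in which all but an $\eps$ fraction of the pairs of classes
have density less than $\eps$ or more than $1-\eps$. Fox, Pach and Suk
\cite{FPS} proved that $O(\eps^{-(2d+1)})$ equal classes suffice; their
argument gives $O(\eps^{-2d})$ if the classes need not be equal. They also
showed that for $d\ge16$, as many as $(5\eps)^{-d/4}$ equal classes may be
needed. To our knowledge these are the best bounds so far (see
\cite{GSW,CJ} for recent accounts). For the narrower classes of stable
graphs, the exponents in the stable regularity lemma were recently
determined by Coregliano and Jeronimo \cite{CJ}.

Our main result is that {\it for every $d\ge3$, the optimal exponent for
VC-dimension $d$ is exactly $2d-\frac12$.} The upper bound holds for
partitions into equal classes, and the lower bound holds for arbitrary
partitions. For $d=2$ we do not find the exponent; we show that it lies
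between $13/4$ and $7/2$.

In Section \ref{METRIC} we collect the facts we need about the metric
space of a thin graphon. As in \cite{FPS}, we use Haussler's packing
theorem \cite{H} to get a net of mesh about $\eps^2$. We then order the
net along a short path, an idea taken from the work of Welzl \cite{W} and
Chazelle and Welzl \cite{CW} on range searching.

In Section \ref{UPPER} we state the main theorem and prove the upper
bound, by cutting this path into pieces of equal measure. The fraction in
the exponent has a simple source. If a $0$-$1$ matrix has an $\alpha$
fraction of nonconstant rows and an $\alpha$ fraction of nonconstant
columns, then its density is within $\alpha^2$ of $0$ or $1$. So we can
afford $\alpha$ of order $\sqrt\eps$.

Section \ref{LOWER} contains the construction. The lower bound in
\cite{FPS} uses a random graph of density of order $\eps$. Our graph has
two layers. The first forces the classes to respect a partition into
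about $\eps^{-d}$ cells, and the second forces each cell to be cut into
about $\eps^{-(d-1/2)}$ pieces. The layers are glued along a graph without
$4$-cycles, in such a way that their VC-dimensions do not add up.

\section{Preliminaries}\label{PRELIM}

We use the terminology of \cite{LS}. A {\it graphon} $(J,W)$ consists of a
standard probability space $J$, with measure $\pi$, and a symmetric
measurable function $W:~J\times J\to[0,1]$. Its {\it neighborhood
distance} is
\[
r_W(x,y)=\|W(x,.)-W(y,.)\|_1.
\]
A set is {\it $r$-separated} if any two of its points are at distance at
least $r$. A graph $G=(V,E)$ is a graphon on $V$ with the uniform measure.
It also defines an atomless graphon $W_G$ on $V\times[0,1]$, in which
adjacency depends on the first coordinates only.

For a bigraph $F=(U_1,U_2,E)$, where $E\subseteq U_1\times U_2$, let
\[
\tind(F,W)=\int\limits_{J^{U_1}}\int\limits_{J^{U_2}}
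\prod_{ij\in E}W(x_i,y_j)
\prod_{ij\in (U_1\times U_2)\setminus E}\bigl(1-W(x_i,y_j)\bigr)\,dy\,dx.
\]
So $W$ is thin if $\tind(F,W)=0$ for some $F$. By \cite[Theorem 4.1]{LS},
a thin graphon is $0$-$1$ valued almost everywhere. We always change it on
a null set so that it is $0$-$1$ valued everywhere.

Let $Q_k$ be the bigraph whose first class consists of all subsets of
$[k]=\{1,\dots,k\}$, whose second class is $[k]$, and whose edges are
given by membership. We say that $W$ has {\it VC-dimension at most $d$} if
$\tind(Q_{d+1},W)=0$. For a graph $G$ (and for $W_G$) this is the usual
notion: no set $Y$ of $d+1$ nodes is {\it shattered}, which would mean
that every subset of $Y$ is of the form $N(x)\cap Y$.

Partitions are finite, with classes of positive measure. An {\it
equipartition} of an atomless graphon has classes of equal measure, and an
equipartition of a graph has classes whose sizes differ by at most one. In
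both cases, if there are $K$ classes, then each has measure at most $2/K$.

The {\it density} of a pair $(S,T)$ of classes is the average of $W$ over
$S\times T$. The pair is {\it $\delta$-homogeneous} if its density is less
than $\delta$ or more than $1-\delta$, and {\it exceptional} otherwise. A
partition is {\it $(\eps,\delta)$-homogeneous} if
\[
\sum_{(S,T)\text{ exceptional}}\pi(S)\pi(T)\le\eps,
\]
where the sum is over ordered pairs, and $S=T$ is allowed. If
$\delta=\eps$, we call it {\it $\eps$-homogeneous}. (This weighted form is
used e.g.\ in \cite{ST}. In \cite{FPS} the pairs of classes of an
equipartition are counted without weights, which affects only the
constants.) Let $W_\PP$ be obtained by averaging $W$ over each product of
two classes of $\PP$. Following \cite{LS}, $\PP$ is {\it ultra-strong}
with error $\eps$ if $\|W-W_\PP\|_1\le\eps$.

We use the inequalities of Chernoff and Azuma in their standard forms
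\cite{AS}.

\section{The metric space of a thin graphon}\label{METRIC}

\subsection{Packing and VC-dimension}

The results of this subsection are essentially known. They are obtained by
inserting the following theorem into the argument of \cite[Section 4]{LS}.

\begin{theorem}[Haussler \cite{H}]\label{THM:HAUSSLER}
Let $0<r\le1$. If a family of measurable sets in a probability space has
VC-dimension at most $d$, and the symmetric difference of any two members
has measure at least $r$, then the family has at most $e(d+1)(2e/r)^d$
members.
\end{theorem}

We say that a graphon has {\it packing type $(\kappa,d)$} if, after the
deletion of a null set, every $r$-separated set has at most $(\kappa/r)^d$
points, for all $0<r\le1$.

\begin{lemma}\label{LEM:PACK}
{\rm(a)} If $\tind(F,W)=0$ and one of the classes of $F$ has $k$ nodes,
then $W$ has VC-dimension at most $k-1$.

{\rm(b)} A graphon of VC-dimension at most $d$, where $d\ge2$, has packing
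type $(16,d)$.
\end{lemma}

\begin{proof}
(a) Since $W$ is symmetric, we may assume that $U_2=[k]$. Suppose that
$\tind(Q_k,W)>0$. Then for a set of tuples $(y_1,\dots,y_k)$ of positive
measure, the vector $(W(x,y_j))_{j\in[k]}$ takes each value in $\{0,1\}^k$
on a set of points $x$ of positive measure. Hence $\tind(F,W)>0$, a
contradiction.

(b) Delete the points that are centers of balls of measure $0$. They form
a null set, because $L_1(J)$ is separable. For a tuple
$z=(z_X:~X\subseteq[d+1])$ of points, put
\[
\Phi(z)=\prod_{i=1}^{d+1}
\pi\bigl\{y:~W(z_X,y)={\bf 1}_X(i)\text{ for all }X\bigr\}.
\]
This function is continuous with respect to $r_W$, and its integral is
$\tind(Q_{d+1},W)=0$. As balls have positive measure, $\Phi$ is
identically $0$.

Let $Z$ be a finite $r$-separated set. Consider the supports of the
functions $W(z,.)$, $z\in Z$, as a set system on the atoms of positive
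measure of the algebra they generate. If $d+1$ atoms were shattered, we
would get a tuple with $\Phi(z)>0$. So Theorem \ref{THM:HAUSSLER} gives
$|Z|\le e(d+1)(2e/r)^d\le(16/r)^d$.
\end{proof}

\subsection{Short paths}

\begin{lemma}\label{LEM:PATH}
Let $W$ have packing type $(\kappa,d)$ with $d\ge2$, and let $0<r\le1$.
Then there are points $z_1,\dots,z_m$ such that almost every point is at
distance at most $r$ from one of them, and
\[
\sum_{i=1}^{m-1}r_W(z_i,z_{i+1})\le4\kappa^dr^{1-d}.
\]
\end{lemma}

\begin{proof}
Delete the null set in the definition, and take a maximal $r$-separated
set $Z$. It has $m\le(\kappa/r)^d$ points, and every point is within
distance $r$ of $Z$. List $Z$ as $p_1,\dots,p_m$, always choosing $p_k$
farthest from $\{p_1,\dots,p_{k-1}\}$, and let $s_k$ be this distance.
Then $s_2\ge s_3\ge\cdots$, so $\{p_1,\dots,p_k\}$ is $s_k$-separated, and
hence $s_k\le\kappa k^{-1/d}$. Joining each $p_k$ to a nearest predecessor
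gives a tree of length at most
\[
\kappa\sum_{k=1}^mk^{-1/d}\le2\kappa m^{1-1/d}\le2\kappa^dr^{1-d}.
\]
Walk around the tree, and list the points in the order of their first
visits. By the triangle inequality, this at most doubles the length.
\end{proof}

\section{Homogeneous partitions}\label{UPPER}

\subsection{The main theorem}

\begin{theorem}\label{THM:MAIN}
Let $d\ge2$ be an integer and $0<\eps<1/2$.

{\rm(a)} For every integer $K\ge1152^d\,\eps^{-(2d-1/2)}$, every atomless
graphon of VC-dimension at most $d$ has an $\eps$-homogeneous
equipartition into $K$ classes. The same holds for graphs of VC-dimension
at most $d$ with at least $K$ nodes.

{\rm(b)} If $d\ge3$ and $\eps$ is small enough in terms of $d$, then there
is a bipartite graph $G$ of VC-dimension at most $d$ such that every
$\eps$-homogeneous partition of $W_G$ has at least
\[
\frac{\eps^{-(2d-1/2)}}{(\ln(1/\eps))^{3d}}
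\]
classes. For $d=2$ the same holds with the bound $\eps^{-13/4+o(1)}$.
\end{theorem}

\begin{remark}
A partition of $G$ defines a partition of $W_G$ with the same measures and
densities. So does a partition of any graph obtained from $G$ by replacing
every node by $t$ twins. Thus (b) holds for arbitrarily large finite
graphs too.
\end{remark}

Part (a) follows from Lemma \ref{LEM:PACK} and the case $\delta=\eps$ of
the next theorem, which uses only the metric. Here $d$ need not be an
integer.

\begin{theorem}\label{THM:METRIC}
Let $W$ be a $0$-$1$ valued graphon of packing type $(\kappa,d)$, where
$d\ge2$. Suppose that $W$ is atomless, or is a graph with at least $K$
nodes. Let $0<\eps,\delta<1/2$.

{\rm(a)} If $K\ge(72\kappa)^d\eps^{-d}\delta^{-(d-1/2)}$, then $W$ has an
$(\eps,\delta)$-homogeneous equipartition into $K$ classes.

{\rm(b)} If $K\ge(72\kappa)^d\eps^{-d}$, then $W$ has an ultra-strong
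equipartition with error $\eps$ into $K$ classes.
\end{theorem}

Without the condition of equal classes, a bound of order $\eps^{-d}$ in
(b) is implicit in \cite{FPS}. In terms of the excluded bigraph, we get
the following strengthening of \cite[Theorem 5.9]{LS}.

\begin{corollary}\label{COR:THIN}
Let $W$ be an atomless graphon with $\tind(F,W)=0$, where one of the
classes of $F$ has $k\ge3$ nodes. Then $W$ has an $\eps$-homogeneous
equipartition with $O(\eps^{-(2k-5/2)})$ classes, and an ultra-strong
equipartition with error $\eps$ and $O(\eps^{-(k-1)})$ classes.
\end{corollary}

For $F=Q_k$ and $k\ge4$, neither exponent can be lowered; see Theorem
\ref{THM:MAIN}(b) and Remark \ref{REM:L1}.

\subsection{Matrices with few nonconstant lines}

We need a version of the observation on matrices from the introduction
that tolerates errors.

\begin{lemma}\label{LEM:RECT}
Let $S$ and $T$ be probability spaces, and let $S'\subseteq S$ and
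$T'\subseteq T$ have measures $\alpha,\beta\le1/2$. Let
$W,W_1,W_2:~S\times T\to\{0,1\}$ be measurable. Suppose that $W_1(.,y)$ is
constant for every $y\notin T'$, and $W_2(x,.)$ is constant for every
$x\notin S'$. Put $\eta=\|W-W_1\|_1+\|W-W_2\|_1$ and $\theta=\int W$. Then
\[
\min(\theta,1-\theta)\le\alpha\beta+9\eta.
\]
\end{lemma}

\begin{proof}
Let $p$ be the average of $W_1$ on $S\times(T\setminus T')$, and let $p'$
be the average of $W_2$ on $(S\setminus S')\times T$. Complementing all
three functions if necessary, we may assume that $p+p'\le1$. Then
$2pp'\le(p+p')/2$.

The rectangle $(S\setminus S')\times(T\setminus T')$ has measure at least
$1/4$. On it, $W_1$ is a function of $y$ and $W_2$ is a function of $x$.
Therefore
\[
\eta\ge\|W_1-W_2\|_1\ge\frac14(p+p'-2pp')\ge\frac{p+p'}8.
\]
The sets $S\times(T\setminus T')$, $(S\setminus S')\times T$ and
$S'\times T'$ cover $S\times T$, and so
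\[
\theta\le(p+\|W-W_1\|_1)+(p'+\|W-W_2\|_1)+\alpha\beta
\le9\eta+\alpha\beta.\qedhere
\]
\end{proof}

\subsection{Cutting the path}

\begin{proof}[Proof of Theorem \ref{THM:METRIC}]
The value of $r$ will be chosen below. Take the points $z_1,\dots,z_m$
from Lemma \ref{LEM:PATH}, and put $L=4\kappa^dr^{1-d}$. Let $\phi(x)$ be
the least index of a point $z_i$ nearest to $x$, and define
\[
W_1(x,y)=W(z_{\phi(x)},y),\qquad W_2(x,y)=W_1(y,x).
\]
Then $\|W-W_1\|_1=\|W-W_2\|_1\le r$.

Choose an equipartition $\PP=\{S_1,\dots,S_K\}$ such that
$\phi(x)\le\phi(x')$ whenever $x\in S_a$, $x'\in S_b$ and $a<b$. Let $Y_a$
be the set of points $y$ for which $W_1(.,y)$ is not constant on $S_a$.
For such a point, $W(z_i,y)\ne W(z_{i+1},y)$ for some $i$ with
$\min\phi(S_a)\le i<\max\phi(S_a)$. These ranges of $i$ are disjoint for
different $a$, and hence
\[
\sum_{a=1}^K\pi(Y_a)\le\sum_{i=1}^{m-1}r_W(z_i,z_{i+1})\le L.
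\]

Pick a pair $(S_a,S_b)$ with probability $\pi(S_a)\pi(S_b)$. Normalize the
measures on the two classes, put $S'=S_a\cap Y_b$ and $T'=S_b\cap Y_a$,
and define $\alpha,\beta,\eta,\theta$ as in Lemma \ref{LEM:RECT}. Then
\begin{equation}\label{EQ:MEANS}
\E\eta\le2r,\qquad
\E\alpha=\E\beta=\sum_a\pi(S_a)\pi(Y_a)\le\frac{2L}K.
\end{equation}

(a) Let $r=\eps\delta/72$. The hypothesis gives
$K\ge16L/(\eps\sqrt\delta)$. By \eqref{EQ:MEANS} and Markov's inequality,
\[
\Pr\Bigl(\eta>\frac\delta{18}\Bigr)\le\frac\eps2,\qquad
\Pr\Bigl(\alpha>\frac{\sqrt\delta}2\Bigr)\le\frac\eps4,\qquad
\Pr\Bigl(\beta>\frac{\sqrt\delta}2\Bigr)\le\frac\eps4.
\]
If none of these events occurs, then
$\min(\theta,1-\theta)\le3\delta/4$ by Lemma \ref{LEM:RECT}.

(b) Let $r=\eps/72$, so that $K\ge16L/\eps$. We always have
$\min(\theta,1-\theta)\le\alpha+\beta+9\eta$: this is trivial if $\alpha$
or $\beta$ exceeds $1/2$, and follows from Lemma \ref{LEM:RECT} otherwise.
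Thus
\[
\|W-W_\PP\|_1=\E\bigl(2\theta(1-\theta)\bigr)
\le\frac{8L}K+36r\le\eps.\qedhere
\]
\end{proof}

\section{Graphs that need many classes}\label{LOWER}

In this section $d\ge2$ is fixed, $q$ is a sufficiently large power of
$4$, and $g=\sqrt q$. We let $D$ be the least power of $2$ with
$D\ge2^{23}d\ln q$. Asymptotic notation refers to $q\to\infty$.

\subsection{Codes}

Three distinct words form a {\it triangle} if the first two agree in
position $i$, the last two agree in position $j$, and the first and the
last agree in position $k$, where $i,j,k$ are distinct.

\begin{lemma}\label{LEM:CODE}
There is a set $C\subseteq[q]^D$ of $n$ words, where $n$ is divisible by
$g$ and
\[
n\ge\frac{q^d}{16D^d}\quad\text{if }d\ge3,\qquad
n\ge q^{7/4-o(1)}\quad\text{if }d=2,
\]
with the following properties.

{\rm(i)} Two distinct words agree in at most $d-1$ positions. If $d=2$,
then there is no triangle.

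{\rm(ii)} Every set $B$ of $g$ words satisfies
$\sum_{k=1}^D|\{\xi_k:~\xi\in B\}|\ge0.99\,gD$.

{\rm(iii)} In each position, each symbol occurs in at most $4n/q$ words.
\end{lemma}

Note that (i) implies $n\le q^d$. For $d\ge3$ the proof is the usual
random construction with deletions. For $d=2$ we combine it with the
construction of Behrend \cite{B} and Ruzsa and Szemer\'edi \cite{RS}, in
the form used by Erd\H os, Frankl and R\"odl \cite{EFR}.

\begin{proof}
We write $q=q_1q_2$, and view a word as a pair formed by a {\it leading}
word in $\Z_{q_1}^D$ and a {\it trailing} word in $[q_2]^D$. First we
choose a set $C_0$ of leading words and a number $n'$.

If $d\ge3$, let $q_1=1$, let $C_0$ consist of the only leading word, and
let $n'$ be the largest multiple of $g$ not exceeding $q^d/(8D^d)$.

If $d=2$, let $q_2=1024g$, and let $n'$ be the largest multiple of $g$ not
exceeding $(q_2/D)^{3/2}/10$. There is a set $R$ of $q_1^{1-o(1)}$ integers
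in $[0,q_1/D)$ in which the equations
\begin{equation}\label{EQ:BEHREND}
\lambda b'+\mu b''=(\lambda+\mu)b\qquad(\lambda,\mu\in\Z,~
\lambda,\mu\ge1,~\lambda+\mu\le D)
\end{equation}
have only the solutions $b=b'=b''$. Indeed, fix $\nu$, put
$t=\lfloor(q_1/D)^{1/\nu}/D\rfloor$, and consider the integers with $\nu$
digits in base $Dt$, all less than $t$. Keep those for which the sum of
squares of the digits takes its most frequent value. There are at least
$t^{\nu-2}/\nu=q_1^{1-2/\nu-o(1)}$ of them. No carrying occurs in
\eqref{EQ:BEHREND}, so strict convexity of the ball excludes nontrivial
solutions. Now let $\nu$ grow slowly with $q$.

Let $C_0$ consist of the words $(a+kb)_{k=1}^D$, where $a\in\Z_{q_1}$ and
$b\in R$. Two distinct ones agree in at most one position, since
$|(i-j)(b-b')|<q_1$. Suppose that three of them, not necessarily distinct,
agree cyclically in distinct positions $i,j,k$. Adding up the three
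congruences gives
\[
(i-k)b_1+(j-i)b_2+(k-j)b_3\equiv0\pmod{q_1}.
\]
The left side is less than $q_1$ in absolute value, so this is an equation
of type \eqref{EQ:BEHREND}. Hence $b_1=b_2=b_3$, and the three words are
equal.

In both cases put $n=n'|C_0|$; this satisfies the stated bounds. Attach
$2n'$ independent uniform trailing words to each word of $C_0$, getting a
list of $2n$ words. A pair or a triple violating (i) must have a common
leading word. The expected number of violations for each leading word is
at most
\[
2n'^2\frac{D^d}{q^d}\quad\text{if }d\ge3,\qquad
2n'^2\frac{D^2}{q_2^2}+8n'^3\frac{D^3}{q_2^3}\quad\text{if }d=2,
\]
which is at most $n'/4$. So with probability at least $3/4$ there are at
most $n$ violations.

Fix $g$ entries of the list, and reveal their $gD$ trailing symbols one by
one. Each repeats an earlier symbol in the same position with conditional
probability at most $g/q_2\le1/1024$. The probability of at least
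$h=\lceil gD/100\rceil$ repetitions is therefore at most
\[
\binom{gD}{h}1024^{-h}\le\Bigl(\frac{100e}{1024}\Bigr)^h
\le e^{-gD/100}\le q^{-2dg}.
\]
There are at most $(2n)^g\le q^{dg}$ choices for the entries, so the list
satisfies (ii) with probability $1-o(1)$.

Each leading symbol occurs in a given position in exactly $|C_0|/q_1$
words of $C_0$. So the number of occurrences of a given symbol in a given
position of the list is binomial, with mean $2n/q\ge\sqrt q$. By
Chernoff's bound, with probability $1-o(1)$ all these $qD$ numbers are at
most $4n/q$.

Take a list for which all three events hold. Delete a word from each
violation, and then further words until $n$ remain.
\end{proof}

\subsection{The construction}

Let $\Gamma$ be the bipartite graph whose classes $I_1,I_2$ are two copies
of $\F_{2D}^2$, with $(a,b)\in I_1$ joined to $(a',b')\in I_2$ if
$b+b'=aa'$. It has $M=8D^2$ nodes, it is $2D$-regular, and two nodes have
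at most one common neighbor. By K\"onig's theorem we can color its edges
red and blue so that both colors form $D$-regular graphs. At each node
$i$, number the blue edges $e$ by $k(i,e)\in[D]$. Since $8D^3\le q$, we
may identify the edges of $\Gamma$ with distinct elements of $\F_q$.

The graph $G$ has the $N=Mq^dn$ nodes $(i,u,\xi)$, where $i\in V(\Gamma)$,
$u$ is a polynomial over $\F_q$ of degree less than $d$, and $\xi\in C$.
The nodes with a given $i$ form the {\it cluster} $V_i$, and the nodes
with a given pair $c=(i,u)$ form a {\it cell}.

For every cell $c=(i,u)$ and every blue edge $e$ at $i$ we take a
permutation $\sigma_{c,e}$ of $[q]$. It is the identity if $i\in I_2$; the
others will be chosen in Lemma \ref{LEM:BLOCKS}. A node $x=(i,u,\xi)$ of
the cell $c$ gets a {\it label} on each edge $e$ at $i$:
\[
\ell_e(x)=
\begin{cases}
u(e), & \text{if $e$ is red},\\
\bigl(u(e),\,\sigma_{c,e}(\xi_{k(i,e)})\bigr), & \text{if $e$ is blue}.
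\end{cases}
\]
We join $x\in V_i$ to $y\in V_j$ if $e=ij$ is an edge of $\Gamma$ and
$\ell_e(x)=\ell_e(y)$. This edge of $G$ inherits the color of $e$. Clearly
$G$ is bipartite.

Two cells $(i,u)$ and $(j,v)$ are {\it linked} by $e=ij$ if $e$ is blue
and $u(e)=v(e)$. Each blue edge at $i$ links the cell $(i,u)$ to exactly
$q^{d-1}$ cells. Put
\[
\rho=\frac{Dq^{d-1}}{Mq^d}=\frac1{8Dq}.
\]
Then every node has $\rho N$ red neighbors, and the cells linked to a
given cell contain $\rho N$ nodes together.

\begin{lemma}\label{LEM:VC}
For every choice of the permutations, $G$ has VC-dimension at most $d$.
\end{lemma}

\begin{proof}
Suppose that a set $Y$ of $d+1$ nodes is shattered. For each
$X\subseteq Y$ choose a node $x_X$ with $N(x_X)\cap Y=X$.

{\it Case 1: $Y$ lies in one cluster $V_j$.} We use a counting argument of
the kind that bounds the dual VC-dimension \cite{A}. For nonempty $X$, let
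$e_X$ be the edge of $\Gamma$ joining $j$ to the node whose cluster
contains $x_X$. Then $X$ is a class in the partition of $Y$ according to
the labels on $e_X$. So distinct sets that intersect have distinct edges.

Any two nodes of $Y$ lie in $2^{d-1}\ge d$ sets $X$. Their polynomials
therefore agree at $d$ points, and must be equal. Thus $Y$ lies in one
cell. Red labels are constant on a cell, so $e_X$ is blue for every
nonempty $X\ne Y$. It follows that the words of any two nodes of $Y$ agree
in at least $2^{d-1}-1$ positions. If $d\ge3$, this number is at least
$d$. If $d=2$, the three words form a triangle. Both contradict Lemma
\ref{LEM:CODE}(i).

{\it Case 2: $Y$ meets more than one cluster.} Let $x_Y\in V_i$. Since two
nodes of $\Gamma$ have at most one common neighbor, $x_X\in V_i$ whenever
$X$ meets two clusters.

Suppose that distinct nodes $y,y'\in Y$ lie in the same cluster $V_j$, and
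take $y''\in Y\setminus V_j$. Both $y$ and $y'$ are adjacent to $x_Y$, so
they have the same label on $ij$. Then the node $x_{\{y,y''\}}\in V_i$ is
adjacent to $y'$ as well, which is impossible.

So the nodes of $Y$ lie in distinct clusters, which correspond to $d+1$
distinct edges of $\Gamma$ at $i$. Choose $y\in Y$ so that its edge is
red, if this is possible, and put $x'=x_{Y\setminus\{y\}}$. Then
$x'\in V_i$, and $x'$ has the same labels as $x_Y$ on $d$ edges. Hence
they have the same polynomial, and lie in the same cell. If the edge of
$y$ is red, it follows that $x'$ is adjacent to $y$. Otherwise all the
edges are blue, the words of $x'$ and $x_Y$ agree in $d$ positions, and
$x'=x_Y$. Either way we have a contradiction.
\end{proof}

\subsection{The blue layer}

A {\it block} is a set of $g$ nodes in one cell. Two blocks are {\it
linked} if their cells are. A pair of blocks is {\it mixed} if it spans
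both an edge and a non-edge of $G$. Two linked blocks span $g^2=q$ pairs
of nodes, so we expect about one edge between them. The next lemma says
that no choice of the blocks can concentrate these edges in few pairs.

\begin{lemma}\label{LEM:BLOCKS}
The permutations can be chosen so that in every partition of $V(G)$ into
blocks, at least $1/4$ of the linked pairs of blocks are mixed.
\end{lemma}

\begin{proof}
There are too many partitions for a union bound, so we work with small
parts of them. A {\it sample} consists of $s=g/64$ disjoint blocks in each
cell; it contains $q/64$ nodes of each cell. A {\it slot} of the sample is
a pair $(x,e)$, where $x\in V_i$ is a sampled node and $e$ is a blue edge
at $i$. The slot is {\it clean} if no other sampled node in the cell of
$x$ has the same label on $e$. This does not depend on the permutations.
Let $\tau$ be the fraction of slots that are not clean.

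\begin{claim}\label{CLAIM:SAMPLE}
The permutations can be chosen so that in every sample, at least a
fraction $3/8-\tau$ of the linked pairs of blocks span an edge.
\end{claim}

Choose the permutations on the side of $I_1$ independently and uniformly,
and fix a sample. The number of slots on each side, and the number of
unordered linked pairs of sampled blocks, are
\[
m=\frac M2\,q^d\,\frac q{64}\,D
\qquad\text{and}\qquad
P=\frac M2\,q^dDs^2q^{d-1}=\frac{mq^{d-1}}{64},
\]
respectively. Let $Z$ count the linked pairs that span an edge of $G$
whose two slots are clean.

Consider sampled blocks $A$ and $B$ linked by $e$, with $A$ on the side of
$I_1$. Suppose that they have $a$ and $b$ clean slots on $e$. The second
components of these labels form a uniform random $a$-subset of $[q]$ for
$A$, and a fixed $b$-subset for $B$. Since $ab\le q$, the two sets meet
with probability at least
\[
1-\Bigl(1-\frac bq\Bigr)^a\ge\frac{ab}{2q}
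\ge\frac12\Bigl(\frac ag+\frac bg-1\Bigr).
\]
Every sampled block is linked by each of its blue edges to the same number
of sampled blocks. Averaging, we get $\E Z\ge(1/2-\tau)P$.

Reveal the labels of the clean slots on the side of $I_1$ one at a time.
This takes at most $m$ steps and determines $Z$. The outcomes with two
given values for the next label are put in bijection by composing the
relevant permutation with the transposition of these values. This changes
the labels of at most two clean slots. A clean slot $(x,e)$ shares its
label with at most one clean slot in each of the $q^{d-1}$ cells linked by
$e$ to the cell of $x$. Hence $Z$ changes by at most $2q^{d-1}$, and by
Azuma's inequality
\[
\Pr\Bigl(Z<\E Z-\frac P8\Bigr)
\le\exp\Bigl(-\frac{(P/8)^2}{2m(2q^{d-1})^2}\Bigr)=\exp(-2^{-21}m).
\]
A sample is described by listing its $2m/D$ nodes cell by cell. So the
number of samples is at most
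\[
n^{2m/D}\le\exp\Bigl(\frac{2md\ln q}D\Bigr)\le\exp(2^{-22}m).
\]
The union bound proves the Claim.

\smallskip

Fix such permutations, and take any partition into blocks. Form a random
sample by choosing $s$ of the $n/g$ blocks of each cell, uniformly and
independently for different cells. We estimate $\E\tau$. By Lemma
\ref{LEM:CODE}(ii), at most $2\%$ of the slots of any block share their
label with another node of that block. Given that $x$ is sampled, any
other block of its cell is sampled with probability at most $sg/n$. So by
Lemma \ref{LEM:CODE}(iii), the probability that a slot $(x,e)$ shares its
label with a node in another sampled block of the cell is at most
$(4n/q)(sg/n)=1/16$. Thus $\E\tau\le0.0825$.

All linked pairs of blocks are equally likely to be sampled. Taking
expectations in Claim \ref{CLAIM:SAMPLE}, we see that more than $29\%$ of
them span an edge. If blocks $A\subseteq V_i$ and $B$ are linked by $e$ and
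completely joined, then all words of $A$ agree in position $k(i,e)$. For a
given $A$, this holds for at most $d-1$ edges $e$. So the completely joined
pairs make up a fraction of at most $(d-1)/D<0.04$, and the lemma follows.
\end{proof}

\subsection{The red layer}

From now on the permutations are as in Lemma \ref{LEM:BLOCKS}, $W=W_G$ and
$\gamma=1/200$. We regard the cells also as subsets of
$J=V(G)\times[0,1]$. If a cell contains more than half of a partition
class $S$ (in measure), we call their intersection the {\it core} $S^*$ of
$S$. A class has at most one core.

\begin{lemma}\label{LEM:CORES}
If $\eps\le\gamma\rho$, then the cores of any $\eps$-homogeneous partition
of $W$ have total measure at least $1-12\gamma$.
\end{lemma}

\begin{proof}
Choose $x\in J$ uniformly. Given $x$, choose independently a uniform red
neighbor $y$ of $x$, and a uniform point $x'$ in the class of $x$. The
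distributions of both $(x,y)$ and $(x',y)$ are bounded by $1/\rho$ times
$\pi\times\pi$, and the two pairs lie in the same product $S\times T$ of
classes.

If $W(x',y)=0$, then one of three things happens: $(S,T)$ is exceptional;
or $(x,y)$ is an edge in a pair of density less than $\eps$; or $(x',y)$
is a non-edge in a pair of density more than $1-\eps$. Each of these
describes a subset of $J\times J$ of measure at most $\eps$. Hence
\begin{equation}\label{EQ:RED}
\Pr\bigl(W(x',y)=0\bigr)\le\frac{3\eps}\rho\le3\gamma.
\end{equation}

Suppose that $x$ and $x'$ lie in different cells. If their clusters are
different, then their common neighbors lie in at most one cluster. If they
are in the same cluster, then their polynomials agree on at most $d-1$
edges. The red neighbors of $x$ are evenly distributed among $D$ clusters,
so in both cases $x'$ is adjacent to at most half of them. By
\eqref{EQ:RED}, $x$ and $x'$ lie in different cells with probability at
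most $6\gamma$. For a point $x$ outside the cores, the conditional
probability of this event is at least $1/2$. So these points have measure
at most $12\gamma$.
\end{proof}

\begin{remark}\label{REM:L1}
If we assume $\|W-W_\PP\|_1\le\gamma\rho$ instead, then the probability in
\eqref{EQ:RED} is at most $2\|W-W_\PP\|_1/\rho\le2\gamma$, because
$W_\PP(x,y)=W_\PP(x',y)$. The rest of the proof applies, so there are at
least $Mq^d/2$ cores. Hence ultra-strong partitions with error $\eps$ may
need $\eps^{-d+o(1)}$ classes, for every $d\ge2$.
\end{remark}

\subsection{Counting the classes}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}(b)]
Let $q$ be the largest power of $4$ with $\eps\le\gamma\rho=1/(1600Dq)$.
Then $D=\Theta(\ln(1/\eps))$ and $1/q=\Theta(\eps\ln(1/\eps))$, with
constants depending on $d$. The graph $G$ has VC-dimension at most $d$ by
Lemma \ref{LEM:VC}. We show that the number $K$ of classes in an
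$\eps$-homogeneous partition of $W_G$ satisfies
\begin{equation}\label{EQ:GOAL}
K>\frac{\gamma N}g=8\gamma D^2q^{d-1/2}n.
\end{equation}
By Lemma \ref{LEM:CODE}, the right side is
$\Omega\bigl(\eps^{-(2d-1/2)}(\ln(1/\eps))^{-(3d-5/2)}\bigr)$ for $d\ge3$,
and at least $\eps^{-13/4+o(1)}$ for $d=2$. So this will prove the
theorem.

Suppose that $K\le\gamma N/g$. For each node $v$ of $G$, choose
independently a uniform point $\hat v\in\{v\}\times[0,1]$. For each core
$S^*$, divide the nodes $v$ with $\hat v\in S^*$ into blocks, leaving out
fewer than $g$ of them. Call these blocks {\it inner}. Since $g$ divides
$n$, we can complete them to a partition of $V(G)$ into blocks. By Lemma
\ref{LEM:CORES}, the expected fraction of blocks that are not inner is at
most $12\gamma+Kg/N\le13\gamma$.

There are $\rho N^2/q$ ordered linked pairs of blocks. The mixed ones are
of three kinds, and we bound the expected fraction of each kind among all
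linked pairs.

\smallskip

(1) One of the blocks is not inner. Every block is linked to the same
number of blocks, so this fraction is at most $26\gamma$.

\smallskip

(2) The blocks come from cores $S^*$ and $T^*$, where $(S,T)$ is
exceptional. Each such pair of blocks contains $q$ pairs of distinct nodes
$(v,w)$ for which $(\hat v,\hat w)$ lies in an exceptional product. The
expected number of such pairs of nodes is at most $\eps N^2$. So this
fraction is at most $\eps/\rho\le\gamma$.

\smallskip

(3) The blocks come from cores $S^*$ and $T^*$, where $(S,T)$ is
$\eps$-homogeneous. For each homogeneous pair $(S,T)$ whose cores lie in
linked cells, take the subset of $S\times T$ on which $W$ has its less
frequent value. The union $\Omega$ of these sets has measure at most
\[
\sum\eps\,\pi(S)\pi(T)\le4\eps\sum\pi(S^*)\pi(T^*)\le4\eps\rho.
\]
A mixed pair of blocks of this kind contains a pair of distinct nodes
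$(v,w)$ with $(\hat v,\hat w)\in\Omega$. The expected number of these is
at most $4\eps\rho N^2$. So this fraction is at most $4\eps q\le\gamma$.

\smallskip

Altogether, the expected fraction of mixed pairs is at most
$28\gamma<1/4$. This contradicts Lemma \ref{LEM:BLOCKS}, and proves
\eqref{EQ:GOAL}.
\end{proof}

Two questions are left open. For $d\ge3$, we do not know whether the
logarithmic factor in Theorem \ref{THM:MAIN}(b) can be removed. For $d=2$,
the gap in the exponent comes only from the need to avoid triangles in
Lemma \ref{LEM:CODE}. A code with properties (i)--(iii) and $q^{2-o(1)}$
words would give the exponent $7/2$ through \eqref{EQ:GOAL}. The
Behrend-type code $C_0$ has nearly quadratic size, but it contains large
sets of words that use few symbols, and so it violates (ii).

\begin{problem}
Are there graphs of VC-dimension $2$ whose $\eps$-homogeneous partitions
all have at least $\eps^{-7/2+o(1)}$ classes?
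\end{problem}

\begin{thebibliography}{99}

\bibitem{AFN}
N.~Alon, E.~Fischer and I.~Newman: Efficient testing of bipartite graphs
for forbidden induced subgraphs, {\it SIAM J. Comput.} {\bf 37} (2007),
959--976.

\bibitem{AS}
N.~Alon and J.~Spencer: {\it The Probabilistic Method}, 4th edition,
Wiley, 2016.

\bibitem{A}
P.~Assouad: Densit\'e et dimension, {\it Ann. Inst. Fourier} {\bf 33}
(1983), 233--282.

\bibitem{B}
F.~A.~Behrend: On sets of integers which contain no three terms in
arithmetical progression, {\it Proc. Nat. Acad. Sci. USA} {\bf 32} (1946),
331--332.

\bibitem{CW}
B.~Chazelle and E.~Welzl: Quasi-optimal range searching in spaces of
finite VC-dimension, {\it Discrete Comput. Geom.} {\bf 4} (1989),
467--489.

\bibitem{CJ}
L.~N.~Coregliano and F.~G.~Jeronimo: Stable regularity lemmas: efficient
algorithms and essentially tight Littlestone bounds, arXiv:2609.25127.

\bibitem{EFR}
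P.~Erd\H os, P.~Frankl and V.~R\"odl: The asymptotic number of graphs not
containing a fixed subgraph and a problem for hypergraphs having no
exponent, {\it Graphs Combin.} {\bf 2} (1986), 113--121.

\bibitem{FPS}
J.~Fox, J.~Pach and A.~Suk: Erd\H os--Hajnal conjecture for graphs with
bounded VC-dimension, {\it Discrete Comput. Geom.} {\bf 61} (2019),
809--829.

\bibitem{GSW}
L.~Gishboliner, A.~Shapira and Y.~Wigderson: Regularity for hypergraphs
with bounded VC$_2$ dimension, arXiv:2508.09969.

\bibitem{H}
D.~Haussler: Sphere packing numbers for subsets of the Boolean $n$-cube
with bounded Vapnik--Chervonenkis dimension, {\it J. Combin. Theory Ser.
A} {\bf 69} (1995), 217--232.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy: Regularity partitions and the topology of
graphons, in: {\it An Irregular Mind}, Bolyai Soc. Math. Stud. {\bf 21}
(2010), 415--446.

\bibitem{RS}
I.~Z.~Ruzsa and E.~Szemer\'edi: Triple systems with no six points carrying
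three triangles, in: {\it Combinatorics (Keszthely, 1976)}, Colloq. Math.
Soc. J\'anos Bolyai {\bf 18} (1978), 939--945.

\bibitem{ST}
H.~Sheats and C.~Terry: On the growth of weak regular partitions in
$k$-uniform hypergraphs, arXiv:2611.01203.

\bibitem{W}
E.~Welzl: Partition trees for triangle counting and other range searching
problems, in: {\it Proc. 4th ACM Symp. on Computational Geometry} (1988),
23--33.

\end{thebibliography}

\end{document}
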